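\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathbf M}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\title{Leaves of polynomial foliations of $\C^2$:\\ one handle for every two moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on the genus of leaves.
First, foliations having a leaf with at least $\frac{(n+1)(n+2)}2-3$ handles are dense among polynomial foliations of $\C^2$ of degree $n\ge2$. This improves a theorem of Goncharuk and Kudryashov, and uses all the moduli of the space.
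Second, we answer their question about foliations with no invariant line: leaves with $\lfloor\frac{(n-1)(n+5)}2\rfloor$ handles occur densely in a non-empty open set of foliations of $\CP^2$ of projective degree $n$.
Both numbers equal $\lfloor\frac{m+1}2\rfloor$, where $m$ is the number of moduli, and our construction survives analytic perturbations.
Third, after a generic analytic perturbation of an $m$-parameter family, no leaf has more handles than this.
\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be coprime polynomials of degree at most $n$. The complex phase curves of the system
\begin{equation}\label{eq:ode}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
are the leaves of a singular foliation of $\C^2$. We write $\A_n$ for the space of these foliations, and $\B_{n+1}$ for the space of foliations of $\CP^2$ of projective degree $n$. A generic element of $\A_n$ extends to an element of $\B_{n+1}$ that leaves the line at infinity invariant.

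Much is known about the dynamics of a generic foliation in $\A_n$, $n\ge2$. Its leaves are dense, it is rigid, and it has infinitely many complex limit cycles, see \cite{I78,Sh,IY}. Such properties also hold on some open subsets of $\B_{n+1}$, see \cite{LR,GK2}. Less is known about the topology of the leaves. All leaves of a generic \emph{entire} vector field are discs or cylinders \cite{F06,F11}. The same is expected for generic polynomial fields of a fixed degree, but this question of Anosov is open.

On a dense set of foliations the leaves can be more complicated. Volk \cite{V} showed that separatrix connections occur densely in $\A_n$. Building on his method, Goncharuk and Kudryashov obtained the following result, which to our knowledge has not been improved since.

\begin{theorem*}[see \cite{GK}]
If $n\ge2$, then foliations that have a leaf with at least $\frac{(n+1)(n+2)}2-4$ handles form a dense subset of $\A_n$.
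\end{theorem*}

How many handles should one expect? A leaf with $g$ handles carries $2g$ independent loops with a common base point. Their holonomy maps have a common fixed point, which imposes $2g-1$ conditions on the foliation. Modulo the affine group, $\A_n$ has $n^2+3n-5$ parameters. So the natural limit is given by $2g-1=n^2+3n-5$. In Section~\ref{sec:handles} we show that it is attained.

\begin{theorem}\label{thm:A}
Let $n\ge2$. Every foliation in $\A_n$ is a limit of foliations in $\A_n$ that have a leaf with at least $\frac{(n+1)(n+2)}2-3$ handles.
\end{theorem}

It is asked in \cite[Sec.~3]{GK} whether their theorem has an analogue in some open subset of $\B_{n+1}$. This space has $n^2+4n-6$ moduli, and again we reach the corresponding limit.

\begin{theorem}\label{thm:B}
Let $n\ge2$. There is an open set $\mathcal U\subset\B_{n+1}$, containing a dense subset of $\A_n$, such that foliations having a leaf with at least $\left\lfloor\frac{(n-1)(n+5)}2\right\rfloor$ handles are dense in $\mathcal U$.
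\end{theorem}

In general $\mathcal U$ cannot be the whole space. Alvarez and Deroin \cite{AD} proved that the Jouanolou foliation of degree two is structurally stable, and that its leaves are discs and annuli.

Both theorems follow from Theorem~\ref{thm:family} below, which produces $\lfloor\frac{m+1}2\rfloor$ handles in an $m$-parameter family $X_t$ of polynomial vector fields. It also applies to the family $X_t+Y$, where $Y$ is any small entire vector field. In this generality the number of handles is optimal, as we prove in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Let $X_t$ be a holomorphic family of entire vector fields on $\C^2$, parametrized by an open set $T\subset\C^m$. For $Y$ in a residual subset of the space of entire vector fields, no leaf of any of the fields $X_t+Y$, $t\in T$, has more than $\frac{m+1}2$ handles.
\end{theorem}

Thus the numbers in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be increased by any argument that is stable under such perturbations. We do \emph{not} prove an upper bound for the unperturbed spaces. It remains open whether leaves with more handles, or of infinite genus, occur on a dense subset of $\A_n$.

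The proof in \cite{GK} keeps two multipliers at infinity constant, and it needs the invariant line at each step. We use this line only for the initial foliation. There we prepare a finite system of monodromy maps that survives all small perturbations, and then we close all the cycles at once. The system consists of contractions whose images cover a disc. This idea comes from the blenders of Bonatti and D\'iaz \cite{BD} and their parametric version due to Berger \cite{Be}; contracting monodromy maps are also used in \cite{GK2}. The other sources of our arguments are indicated where they are used.

\section{Preliminaries}

Throughout the paper $n\ge2$, and all dimensions are complex.

\subsection{Handles and intersection indices}

As in \cite{GK}, a surface has \emph{at least $g$ handles} if it contains $g$ disjoint subsets homeomorphic to the punctured torus.

\begin{lemma}\label{lem:chain}
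Let $c_1,\dots,c_{2g}$ be closed curves on a connected Riemann surface $L$. Suppose that $c_j\cdot c_{j+1}=\pm1$ for all $j$, and $c_i\cdot c_j=0$ for $|i-j|\ge2$. Then $L$ has at least $g$ handles.
\end{lemma}

\begin{proof}
The intersection matrix of these curves has determinant $1$. Take a compact connected subsurface that contains them. The rank of its intersection form is twice its genus, so the genus is at least $g$.
\end{proof}

The curves in this lemma need not be simple.

\subsection{The line at infinity and genericity assumptions}

Foliations in $\B_{n+1}$ are given, up to a constant factor, by vector fields
\[
X=(P+xR)\,\partial_x+(Q+yR)\,\partial_y,
\]
where $\deg P,\deg Q\le n$ and $R$ is homogeneous of degree $n$, see \cite[Sec.~25]{IY}. Let $\X$ be the vector space of such fields. The form $\iota_X(dx\wedge dy)$ extends to a section of $\Omega^1_{\CP^2}\otimes\Oo(n+2)$. The space $\A_n$ corresponds to $R=0$, and
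\[
\dim\A_n=(n+1)(n+2)-1,\qquad \dim\B_{n+1}=(n+1)(n+3)-1 .
\]

A generic foliation in $\A_n$ has $n+1$ singular points $a_j$ on the line at infinity $L_\infty$. Their complement $L_\infty^*$ in this line is a leaf, and its holonomy group is called the \emph{monodromy group}. Let $\lambda_j$ be the ratio of the eigenvalues at $a_j$, with the eigenvalue tangent to $L_\infty$ in the denominator. The monodromy around $a_j$ has multiplier $\mu_j=e^{2\pi i\lambda_j}$. The numbers $\lambda_j$ are local coordinates on $\A_n$, subject to the only relation $\sum\lambda_j=1$, see \cite[Sec.~2.2]{GK}.

\begin{definition}
A foliation in $\A_n$ is \emph{good} if
\begin{itemize}
\item it has $n+1$ distinct singular points on $L_\infty$, no $\lambda_j$ is real, and the $\mu_j$ generate a dense subgroup of $\C^*$;
\item at each finite singular point, the linear part has non-zero determinant and non-zero trace;
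\item its monodromy group is not commutative.
\end{itemize}
\end{definition}

Good foliations are dense in $\A_n$. Indeed, the first condition holds almost everywhere by Kronecker's theorem. Having $n^2$ finite singular points, each with non-zero determinant and trace, is a Zariski open condition, and it holds for $P=x^n-1$, $Q=2(y^n-1)$. The third condition holds on an open dense set by a theorem of Shcherbakov \cite{Sh}, see also \cite[Sec.~2.5]{GK}.

Until the end of Section~\ref{sec:handles} we fix a good foliation $\F_0$.

\subsection{Monodromy maps, words and itineraries}\label{sub:words}

There are at least three multipliers, and none has modulus one. So we may number the points $a_j$ so that $|\mu_1|$ and $|\mu_2|$ lie on the same side of $1$. We use the chart $(u,v)=(1/x,y/x)$ near $L_\infty$. Choose a point $O\in L_\infty^*$ and piecewise smooth simple loops $\gamma_1,\dots,\gamma_n$ at $O$, lying in this chart, with the following properties. The loop $\gamma_j$ bounds a disc whose only singular point is $a_j$, and these closed discs meet only at $O$. All the loops have the same orientation, chosen so that the monodromy along $\gamma_1$ and along $\gamma_2$ is contracting.

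These loops generate $\pi_1(L_\infty^*,O)$. The four ends of $\gamma_1$ and $\gamma_2$ are arranged around $O$ in the cyclic order
\begin{equation}\label{eq:order}
\text{start of }\gamma_1,\quad \text{end of }\gamma_1,\quad \text{start of }\gamma_2,\quad \text{end of }\gamma_2 .
\end{equation}

Let $S$ be the cross-section $v=\mathrm{const}$ through $O$. Lifting $\gamma_j$ to the leaves along the projection $(u,v)\mapsto v$, we get the monodromy map $\M_j$ on $S$. Let $z$ be a coordinate on $(S,O)$ in which $\M_1(z)=\mu z$ for $\F_0$; here $0<|\mu|<1$. We use the same coordinate for all nearby foliations. Put
\[
\Delta_\rho=\{|z|<\rho\},\qquad \Delta_\rho^*=\Delta_\rho\setminus\{0\}.
\]
Fix $\rho_0$ so small that all maps $\M_j^{\pm1}$ are defined and univalent near $\overline\Delta_{\rho_0}$ for the foliations in $\B_{n+1}$ close to $\F_0$. We also require that $|\M_2(z)|<|z|$ on $\Delta_{\rho_0}^*$ for $\F_0$.

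A \emph{word} $w$ is a finite composition of the \emph{letters} $\M_j^{\pm1}$. The \emph{itinerary} of $z$ under $w$ consists of $z$ and its successive images under the letters of $w$. These points are the \emph{vertices} of a leafwise path from $z$ to $w(z)$, made of lifts of the loops $\gamma_j^{\pm1}$. Lifts of different loops can meet only on $S$. Two lifts of the same loop that meet outside $S$ coincide. Hence
\begin{equation}\label{eq:vertices}
\text{two such paths can meet only at common vertices or along common lifts.}
\end{equation}

For $0<\rho\le\rho_0$, we call $w$ \emph{$\rho$-admissible at $z$} if the itinerary of $z$ under $w$, computed for $\F_0$, lies in $\Delta_\rho^*$. This is an open condition on $z$. In a family of foliations with parameter $t$, where $t=0$ gives $\F_0$, we write $w(z,t)$, and $w(z)$ means $w(z,0)$.

Since the monodromy group is not commutative, one of the maps $\M_j$ is not linear in $z$. We denote it by $f$. Then
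\begin{equation}\label{eq:nonlinear}
zf'(z)/f(z)\quad\text{is a non-constant holomorphic function equal to $1$ at }z=0 .
\end{equation}

\subsection{Linear maps and contractions}

In this subsection all maps are computed for $\F_0$, and $0<\rho\le\rho_0$. The first lemma is due to Ilyashenko \cite{I78}, see also \cite[Sec.~2.6]{GK}. We only add control of the itineraries.

\begin{lemma}\label{lem:linear}
Let $K\subset\Delta_\rho^*$ be compact, and let $\nu\in\C^*$ satisfy $\nu K\subset\Delta_\rho$. Then $z\mapsto\nu z$ is a uniform limit on $K$ of words that are $\rho$-admissible on $K$.
\end{lemma}

\begin{proof}
Take a word $w$ whose multiplier $\nu'$ is close to $\nu$, with $\nu'K\subset\Delta_\rho$. As $s\to\infty$, the point
\[
z'=\M_1^{-s}w\M_1^s(z)=\mu^{-s}w(\mu^sz)
\]
tends to $\nu'z$ uniformly on $K$. The itinerary consists of the points $\mu^kz$ and $\mu^kz'$, $0\le k\le s$, and of a fixed number of non-zero points of order $|\mu|^s$. So the word is $\rho$-admissible on $K$ for large $s$.
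\end{proof}

\begin{lemma}\label{lem:cover}
There are concentric open discs $D'\Subset D\Subset\Delta_\rho^*$ and finitely many words $G_i$, $\rho$-admissible on $\overline D$, such that
\begin{equation}\label{eq:cover}
G_i(\overline D)\subset D,\qquad |G_i'|<\tfrac12\ \text{ on }\overline D,\qquad \overline{D'}\subset\bigcup_iG_i(D').
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:nonlinear} and the open mapping theorem, there is $b\ne0$ such that $b,f(b)\in\Delta_\rho$ and $|bf'(b)/f(b)|<1$. Then $b$ is an attracting fixed point of $h=\frac b{f(b)}f$. Let $D'$ and $D$ be the discs of radii $\delta$ and $2\delta$ centered at $b$. For small $\delta$, both $\overline D$ and $f(\overline D)$ lie in $\Delta_\rho^*$, and $|h'|<1$ on $\overline D$. Choose an iterate $h^l$ with $|(h^l)'|<\frac18$ on $\overline D$.

For $c\in\overline{D'}$, put $\varphi_c=\frac cb\,h^l$. Since $|c|<2|b|$, we have $|\varphi_c'|<\frac14$ on $\overline D$. Also $\varphi_c(b)=c$. Hence $\varphi_c(\overline D)\subset D$, and $\varphi_c(D')$ is a neighborhood of $c$. By compactness, finitely many of the maps $\varphi_c$ satisfy \eqref{eq:cover}.

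Each $\varphi_c$ is a composition of $f$ and linear maps, and all the intermediate images of $\overline D$ lie in $\Delta_\rho^*$. Replace the linear maps by words given by Lemma~\ref{lem:linear}. This completes the proof, because \eqref{eq:cover} is stable under perturbations that are uniformly small near $\overline D$.
\end{proof}

\subsection{Infinitesimal rigidity}

For a vector $\xi$ tangent to $\B_{n+1}$ at $\F_0$, let $\partial_\xi w$ be the derivative of a word $w$ along $\xi$.

\begin{definition}
The vector $\xi$ is \emph{trivial} if there is a germ $V$ of a holomorphic function at $z=0$ such that
\begin{equation}\label{eq:trivial}
\partial_\xi\M_j=V\circ\M_j-\M_j'\cdot V,\qquad j=1,\dots,n.
\end{equation}
\end{definition}

The next lemma is an infinitesimal form of Ilyashenko's rigidity theorem \cite{I78}, \cite[Sec.~28]{IY}. Its cohomological step is the usual argument for the triviality of unfoldings, cf.\ G\'omez-Mont \cite{GM}. We give a proof, since we need directions transverse to $\A_n$ as well.

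\begin{lemma}\label{lem:rigid}
A trivial vector is tangent to the orbit of $\F_0$ under the projective group. If it is also tangent to $\A_n$, then it is tangent to the orbit of $\F_0$ under the affine group.
\end{lemma}

\begin{proof}
Let $\F_0$ be given by a section $\omega$ of $\Omega^1\otimes\Oo(n+2)$, and represent $\xi$ by a deformation $\omega+\eps\eta$. Consider the following equation for a local section $\sigma$ of $\Oo(n+2)$:
\begin{equation}\label{eq:var}
d\sigma\wedge\omega-\sigma\,d\omega+\eta\wedge\omega=0 .
\end{equation}
It is preserved when $\sigma$, $\omega$, $\eta$ are multiplied by the same function, so it does not depend on the local trivialization. If $\sigma=\omega(Z)$ for a vector field $Z$, then the left-hand side equals $(\eta+\mathcal L_Z\omega)\wedge\omega$. Thus \eqref{eq:var} is the equation in variations for the leaves. It is a first order linear ODE along each leaf, and it holds when $Z$ is the velocity of a plaque that moves with $\eps$.

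\paragraph{A solution near $L_\infty^*$.}
Solve \eqref{eq:var} with the initial condition $\sigma=\omega(V\partial_z)$ on $S$. The solution continues along every path in $L_\infty^*$. After continuation along $\gamma_j$, its restriction to $S$ becomes $\omega(\tilde V\partial_z)$, where $\tilde V\circ\M_j=\M_j'V+\partial_\xi\M_j$. By \eqref{eq:trivial}, $\tilde V=V$. So $\sigma$ is single-valued in a neighborhood of $L_\infty^*$.

\paragraph{Extension to $\CP^2$.}
Near a singular point at infinity, Poincar\'e's linearization theorem gives local coordinates $(x,y)$ and a trivialization in which $L_\infty=\{y=0\}$ and $\omega=x\,dy-\lambda y\,dx$, with $\lambda\notin\mathbb R$. Near a small circle $\{|x|=\mathrm{const},\ y=0\}$, write $\sigma=\sum\sigma_{kl}x^ky^l$, where $k\in\mathbb Z$ and $l\ge0$. Equation \eqref{eq:var} says that the series
\[
\sum\bigl(k-1+\lambda(l-1)\bigr)\sigma_{kl}\,x^ky^l
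\]
represents a function holomorphic at the origin. The factor in parentheses vanishes only for $k=l=1$. Hence $\sigma_{kl}=0$ for $k<0$, and $\sigma$ extends over the singular point.

Now $\sigma$ is holomorphic near the whole line $L_\infty$. If it vanishes to order $l$ along this line, then its leading coefficient is a section of $\Oo(n+2-l)$ over $L_\infty$. For $l\le n+2$ we can cancel this coefficient by subtracting a global section of $\Oo(n+2)$. For $l>n+2$ the coefficient is zero. Therefore $\sigma$ is a global section, and \eqref{eq:var} holds on $\CP^2$.

\paragraph{A global vector field.}
At every singular point, $\omega=0$ and $d\omega\ne0$, because the trace of the linear part is non-zero. So $\sigma$ vanishes there by \eqref{eq:var}. All singular points are non-degenerate, so we have an exact sequence
\[
0\longrightarrow\Oo(1-n)\longrightarrow T\CP^2\overset{\omega}{\longrightarrow}\mathcal I\otimes\Oo(n+2)\longrightarrow0,
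\]
where $\mathcal I$ is the sheaf of functions vanishing at these points. Since $H^1(\CP^2,\Oo(1-n))=0$, we get $\sigma=\omega(Z)$ for a global vector field $Z$. Then $(\eta+\mathcal L_Z\omega)\wedge\omega=0$. As $\omega$ has isolated zeros, $\eta+\mathcal L_Z\omega$ is a constant multiple of $\omega$. This proves the first assertion.

If $\xi$ is tangent to $\A_n$, then $\partial_\xi\M_1(0)=0$, and \eqref{eq:trivial} gives $V(0)=0$. Moreover, $\eta\wedge\omega$ vanishes on $L_\infty$. So $\sigma|_{L_\infty}$ solves a homogeneous equation with zero initial value, and $\sigma|_{L_\infty}=0$. Thus $Z$ is tangent to $L_\infty$, i.e., it is affine.
\end{proof}

\begin{remark}
The two orbits have dimensions exactly $8$ and $6$, as assumed in the count of moduli in the Introduction. Indeed, if $Z$ preserves $\F_0$, then its projection $V\partial_z$ to $S$ is invariant under the monodromy. Invariance under $\M_1$ gives $V=cz$, and \eqref{eq:nonlinear} gives $c=0$. So $Z$ is tangent to $\F_0$. It is then a section of $\Oo(1-n)$, and $Z=0$.
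\end{remark}

\section{A chain of cycles on one leaf}\label{sec:handles}

\subsection{The theorem for families}

Theorems~\ref{thm:A} and~\ref{thm:B} are consequences of the following statement.

\begin{theorem}\label{thm:family}
Let $X_t\in\X$, $t\in(\C^m,0)$, $m\ge1$, be a holomorphic family such that $X_0$ defines a good foliation $\F_0$. Suppose that the derivative of this family of foliations along every non-zero $\xi\in\C^m$ is non-trivial.

Then there are a ball $U\subset\C^m$ centered at $0$, a compact set $K\subset\C^2$ and a number $\delta>0$ with the following property. For every entire vector field $Y$ with $\max_K|Y|<\delta$, the parameters $t$ for which $X_t+Y$ has a leaf with at least $\lfloor\frac{m+1}2\rfloor$ handles are dense in $U$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} modulo Theorem~\ref{thm:family}]
Let $\F_0$ be good. Take a family in $\A_n$ of dimension
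\[
m=\dim\A_n-6=n^2+3n-5
\]
whose tangent space at $\F_0$ meets the tangent space of the affine orbit only at zero. By Lemma~\ref{lem:rigid}, Theorem~\ref{thm:family} applies. Put $Y=0$. Then $\F_0$ is a limit of foliations in $\A_n$ having a leaf with at least
\[
\frac{m+1}2=\frac{(n+1)(n+2)}2-3
\]
handles. Since good foliations are dense, Theorem~\ref{thm:A} follows.

Similarly, take a family in $\B_{n+1}$ of dimension $m=\dim\B_{n+1}-8=n^2+4n-6$ whose tangent space meets that of the projective orbit only at zero. Every foliation in a small neighborhood of $\F_0$ in $\B_{n+1}$ is given by $X_0+Y$, with a small $Y\in\X$. By Theorem~\ref{thm:family}, it is a limit of foliations $X_t+Y$ having a leaf with at least $\lfloor\frac{m+1}2\rfloor=\lfloor\frac{(n-1)(n+5)}2\rfloor$ handles. The union of these neighborhoods over all good $\F_0$ is the set $\mathcal U$ of Theorem~\ref{thm:B}.
\end{proof}

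\begin{remark}
Combine Theorems~\ref{thm:upper} and~\ref{thm:family}. For a generic small $Y$, the largest genus of a leaf in the family $X_t+Y$, $t\in U$, is exactly $\lfloor\frac{m+1}2\rfloor$, and it is attained for a dense set of $t$.
\end{remark}

In the rest of this section we prove Theorem~\ref{thm:family}.

\subsection{Points that move fast}

The key lemma says that, in a non-trivial direction, the orbit of any marked point contains points that move arbitrarily fast.

\begin{lemma}\label{lem:fast}
In the setting of Theorem~\ref{thm:family}, let $0<\rho\le\rho_0$, and let $D'$ be the disc given by Lemma~\ref{lem:cover}. Let $q(t)$ be a holomorphic germ with $q(0)\in\Delta_\rho^*$. For every non-zero $\xi\in\C^m$ and every $C>0$, there is a word $w$, $\rho$-admissible at $q(0)$, such that the function $e(t)=w(q(t),t)$ satisfies
\[
e(0)\in D',\qquad |\partial_\xi e(0)|>C .
\]
\end{lemma}

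\begin{proof}
In this proof ``admissible'' means $\rho$-admissible. Consider the pairs $(e(0),\partial_\xi e(0))$ for all words admissible at $q(0)$. Let $\Omega$ be the closure of this set in $\Delta_\rho^*\times\C$. By the chain rule, if $(z,a)\in\Omega$ and $w$ is admissible at $z$, then
\begin{equation}\label{eq:action}
\bigl(w(z),\ w'(z)\,a+\partial_\xi w(z)\bigr)\in\Omega .
\end{equation}
Suppose that the lemma fails. Then $|a|\le C$ whenever $(z,a)\in\Omega$ and $z\in D'$. We shall deduce that $\xi$ is trivial.

\paragraph{The set $\Omega$ is a graph.}
By Lemma~\ref{lem:linear}, each point of $\Delta_\rho^*$ has a neighborhood that an admissible word sends into $D'$. So, by \eqref{eq:action}, $\Omega$ is locally bounded over $\Delta_\rho^*$. The same lemma shows that the projection of $\Omega$ is dense in $\Delta_\rho^*$. Hence this projection is all of $\Delta_\rho^*$.

Suppose that $(z,a)$ and $(z,a')$ belong to $\Omega$. After applying an admissible word, we may assume that $z\in D'$. By \eqref{eq:cover}, one of the words $G_i^{-1}$ is admissible at $z$ and sends it to $D'$. This word multiplies $|a-a'|$ by more than $2$. We can repeat this step indefinitely, while the difference stays at most $2C$. Hence $a=a'$.

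Thus $\Omega$ is the graph of a function $V\colon\Delta_\rho^*\to\C$. This function is continuous, since it is locally bounded and has a closed graph. By \eqref{eq:action},
\begin{equation}\label{eq:cobound}
V(w(z))-w'(z)V(z)=\partial_\xi w(z)\qquad\text{whenever $w$ is admissible at }z .
\end{equation}

\paragraph{The function $V$ is holomorphic.}
The right-hand side of \eqref{eq:cobound} is holomorphic in $z$. Let $w$ tend to a linear map, as in Lemma~\ref{lem:linear}. We see that $V(\nu z)-\nu V(z)$ is holomorphic wherever it is defined, for each $\nu\in\C^*$. So the distribution $\beta=\partial V/\partial\bar z$ satisfies $\bar\nu\beta(\nu z)=\nu\beta(z)$. This means that $(\bar z/z)\beta$ is invariant under all local multiplications. Hence $\beta=c\,z/\bar z$ for a constant $c$.

Now take $w=f$ in \eqref{eq:cobound}, and differentiate in $\bar z$ near the origin. We get $\beta(f(z))\overline{f'(z)}=f'(z)\beta(z)$, that is,
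\[
c\cdot\operatorname{Im}\frac{zf'(z)}{f(z)}=0 .
\]
By \eqref{eq:nonlinear}, $c=0$. So $V$ is holomorphic in $\Delta_\rho^*$.

\paragraph{The origin is a removable singularity.}
Write $V=\sum V_kz^k$. By \eqref{eq:cobound} for $w=\M_1$, the series $\sum(\mu^k-\mu)V_kz^k$ equals $\partial_\xi\M_1$, which is holomorphic at $0$. Hence $V_k=0$ for $k<0$. Now \eqref{eq:cobound} for $w=\M_j$ gives \eqref{eq:trivial}. So $\xi$ is trivial, contrary to the assumption.
\end{proof}

\subsection{Construction of the chain}

We shall construct closed curves $c_1,\dots,c_{m+1}$ that lie successively closer to $L_\infty$. The lowest vertex $p_j$ of $c_j$, i.e., the one with the smallest $|z|$, will be the highest vertex of $c_{j+1}$. The two curves will cross at this point.

To create a lowest vertex, we use the words
\[
W_s=\M_1^{-s-1}\,\M_2^{-1}\,\M_1\,\M_2\,\M_1^{s}.
\]
For $\F_0$, they tend to the identity as $s\to\infty$, uniformly on compact subsets of $\Delta_{\rho_0}^*$. On such a subset, for large $s$, the modulus strictly decreases along the itinerary of $z$ until the point $\M_1\M_2\M_1^s(z)$, and strictly increases after it. We call this point the \emph{bottom}. It tends to $0$ as $s\to\infty$. The path arrives at the bottom along $\gamma_1$ and leaves it along $\gamma_2^{-1}$.

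\begin{proof}[Proof of Theorem~\ref{thm:family}]
We first make finitely many choices for $Y=0$. All inclusions and inequalities in these choices refer to $t=0$.

\paragraph{The first cycle.}
Apply Lemma~\ref{lem:cover} with $\rho=\rho_0$, and take one of the words $G_i$. For large $s$, the word $W_sG_i$ is a contraction of $\overline D$ into $D$. Its fixed point depends holomorphically on $t$, and gives a closed leafwise curve $c_1$. Let $p_1(t)$ be the bottom of the factor $W_s$ on this curve. If $s$ is large enough, then $c_1$ passes through $p_1$ once, and all its other vertices have larger modulus.

\paragraph{Data for the next cycles.}
Let $2\le j\le m+1$. Suppose that $p_{j-1}(t)$ is defined, and put $\rho_j=|p_{j-1}(0)|>0$. The points
\[
q_j^+(t)=\M_1(p_{j-1}(t),t),\qquad q_j^-(t)=\M_2(p_{j-1}(t),t)
\]
lie in $\Delta_{\rho_j}^*$. We make four choices, in this order.
\begin{enumerate}
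\item Take discs $D_j'\Subset D_j$ and words $G_{j,i}$ from Lemma~\ref{lem:cover} with $\rho=\rho_j$. Choose $C_j$ such that
\begin{equation}\label{eq:slow}
\|d_tG_{j,i}\|<C_j/2\quad\text{on }\overline{D_j}\text{ for all }i .
\end{equation}
\item Apply Lemma~\ref{lem:fast} to $q_j^-$ and $C_j$ for each unit vector $\xi\in\C^m$. By compactness of the unit sphere, there are finitely many words $w^-_{j,a}$, $\rho_j$-admissible at $q_j^-(0)$, such that the functions $e_{j,a}(t)=w^-_{j,a}(q_j^-(t),t)$ satisfy
\begin{equation}\label{eq:fast}
e_{j,a}\in D_j'\ \text{ for all }a,\qquad \max_a|\partial_\xi e_{j,a}|>C_j\ \text{ for all unit }\xi .
\end{equation}
\item By Lemma~\ref{lem:linear}, choose a word $w_j^+$ that is $\rho_j$-admissible at $q_j^+(0)$ and sends this point to $D_j$.
\item Apply $W_s$ to the point $w_j^+(q_j^+(t),t)$. Let $b_j(t)$ be the image, and let $p_j(t)$ be the bottom. Choose $s=s_j$ so large that $W_s$ is $\rho_j$-admissible here, $b_j\in D_j$, and $p_j$ is lower than all points of the itineraries in steps 1--3. In step 1 we mean the itineraries of all points of $\overline{D_j}$; they fill a compact subset of $\Delta_{\rho_j}^*$.
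\end{enumerate}
As a result, $p_j$ occurs once in the itineraries of steps 1--4, and all their other points satisfy
\begin{equation}\label{eq:band}
|p_j|<|z|<|p_{j-1}| .
\end{equation}

\paragraph{Passing to nearby foliations.}
All the paths used so far lie in a compact subset of $\C^2$. Let $K$ be a closed ball that contains this subset in its interior. Choose $U$ and $\delta$ small, and fix $Y$ with $\max_K|Y|<\delta$. For the foliations $X_t+Y$, $t\in U$, the finitely many words and points above are still defined. They depend holomorphically on $t$, and together with their first derivatives they are close to the original ones.

So we may assume that \eqref{eq:cover}, \eqref{eq:slow}, \eqref{eq:fast}, \eqref{eq:band}, the inclusions $b_j\in D_j$ and the properties of $c_1$ hold for all $t\in U$. From now on, our notation refers to the family $X_t+Y$.

\paragraph{Intersections of the cycles.}
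Suppose that, for some $t\in U$ and each $j=2,\dots,m+1$, there are indices $a,i_1,\dots,i_k$, depending on $j$, such that
\begin{equation}\label{eq:close}
G_{j,i_1}\circ\dots\circ G_{j,i_k}(b_j(t),t)=e_{j,a}(t).
\end{equation}
Then the path
\[
p_{j-1}\xrightarrow{\ \M_1\ }q_j^+\xrightarrow{\ W_{s_j}w_j^+\ }b_j\xrightarrow{\ G_{j,i_1}\cdots G_{j,i_k}\ }e_{j,a}\xrightarrow{\ (w_{j,a}^-)^{-1}\ }q_j^-\xrightarrow{\ \M_2^{-1}\ }p_{j-1}
\]
is a closed leafwise curve $c_j$. Each $G_{j,i}$ is applied here to a point of $D_j$. So $c_j$ passes once through $p_{j-1}$ and once through $p_j$, and all its other vertices satisfy \eqref{eq:band}.

By \eqref{eq:vertices}, the curves $c_i$ and $c_j$ are disjoint for $|i-j|\ge2$, and $c_j\cap c_{j+1}=\{p_j\}$. Near $p_j$, the projection to $L_\infty$ is a local homeomorphism of the leaf. It sends $c_j$ to the ends of $\gamma_1$ and $\gamma_2$, and it sends $c_{j+1}$ to the starts of these loops. By \eqref{eq:order}, the two curves cross, so $c_j\cdot c_{j+1}=\pm1$.

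All the curves thus lie on one leaf. By Lemma~\ref{lem:chain}, this leaf has at least $\lfloor\frac{m+1}2\rfloor$ handles. It remains to solve the $m$ equations \eqref{eq:close} near an arbitrary point $t_0\in U$.

\paragraph{Closing the cycles.}
For an infinite sequence $\ii=(i_1,i_2,\dots)$, put
\[
\pi_{j,\ii}(t)=\lim_{k\to\infty}G_{j,i_1}\circ\dots\circ G_{j,i_k}(z,t).
\]
By \eqref{eq:cover}, the limit is uniform in $(z,t)\in\overline{D_j}\times U$ and does not depend on $z$. So it is holomorphic in $t$. By \eqref{eq:slow} and the chain rule,
\begin{equation}\label{eq:pi}
\|d\pi_{j,\ii}\|\le\frac{C_j}2\Bigl(1+\frac12+\frac14+\dots\Bigr)=C_j .
\end{equation}
Moreover, each point of $D_j'$ equals $\pi_{j,\ii}(t_0)$ for some $\ii$. To find $\ii$, use the last condition in \eqref{eq:cover} to take successive preimages of this point in $D_j'$.

We now choose, by induction on $j=2,\dots,m+1$, functions
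\[
\Phi_j=\pi_{j,\ii}-e_{j,a}
\]
that vanish at $t_0$ and have linearly independent differentials there. Suppose that $\Phi_2,\dots,\Phi_{j-1}$ are chosen. There are fewer than $m$ of them, so their differentials at $t_0$ vanish on a common unit vector $\xi$. By \eqref{eq:fast}, there is an index $a$ with $|\partial_\xi e_{j,a}(t_0)|>C_j$. Since $e_{j,a}(t_0)\in D_j'$, there is $\ii$ with $\pi_{j,\ii}(t_0)=e_{j,a}(t_0)$. Then $\Phi_j(t_0)=0$, and $\partial_\xi\Phi_j(t_0)\ne0$ by \eqref{eq:pi}. This completes the induction step.

So the map $\Phi=(\Phi_2,\dots,\Phi_{m+1})\colon U\to\C^m$ has a non-degenerate zero at $t_0$. Truncate the $m$ chosen sequences at length $k$. The differences of the two sides of \eqref{eq:close} then form a holomorphic map $U\to\C^m$, which tends to $\Phi$ uniformly as $k\to\infty$. For large $k$ this map has a zero $t_k$, and $t_k\to t_0$. All the equations \eqref{eq:close} hold at $t_k$, and the theorem is proved.
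\end{proof}

\section{Families with no extra handles}\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}. We adapt to families the approach of Firsova \cite{F06,F11}, who destroys degenerate cycles by polynomial approximation on curves. It rests on the following theorem.

\begin{theorem*}[Stolzenberg \cite{St}]
Let $\Gamma\subset\C^N$ be a finite union of compact $C^1$ curves, and let $\hat\Gamma$ be its polynomial hull. Then $\hat\Gamma\setminus\Gamma$ is a possibly empty analytic subset of $\C^N\setminus\Gamma$ of pure dimension one. Every continuous function on $\Gamma$ is a uniform limit of rational functions with no poles on $\Gamma$.
\end{theorem*}

By the Oka--Weil theorem, if $\hat\Gamma=\Gamma$, then polynomials are dense in $C(\Gamma)$.

\begin{lemma}\label{lem:convex}
Let $L$ be a leaf of an entire vector field on $\C^2$. Let $\Gamma\subset L$ be a finite union of compact smooth arcs such that $L\setminus\Gamma$ is connected. Then $\hat\Gamma=\Gamma$.
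\end{lemma}

\begin{proof}
The leaf $L$ is unbounded. Otherwise the solutions through its points would be defined in a time disc of a fixed radius. They would then be entire, bounded and non-constant.

Suppose that $H=\hat\Gamma\setminus\Gamma$ is not empty. The set $H\cap L$ is an analytic subset of the connected Riemann surface $L\setminus\Gamma$. It is a proper subset, since $H$ is bounded. Hence it is closed and discrete in $L\setminus\Gamma$.

Let $L_0$ be a relatively compact open neighborhood of $\Gamma$ in $L$. It is a closed smooth curve in some open set $N\subset\C^2$. Let $\psi$ be the logarithm of the norm of the defining section of $\Oo_N(L_0)$, for some Hermitian metric. Locally, $\psi$ is the sum of a smooth function and $\log|\varphi|$, where $\varphi=0$ is an equation of $L_0$.

By discreteness, we can choose $0<\delta_1<\delta_2$ with two properties. The closed $\delta_2$-neighborhood of $\Gamma$ lies in $N$, and no point of $H\cap L_0$ has distance to $\Gamma$ in $[\delta_1,\delta_2]$. Take a smooth function $\theta$ that equals $1$ where this distance is at most $\delta_1$, and $0$ where it is at least $\delta_2$. Near each point of $\hat\Gamma$, the function $\theta\psi$ is either smooth, or the sum of a smooth function and $\log|\varphi|$. So, for large $C$, the function
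\[
\chi=\theta\psi+C(|x|^2+|y|^2)
\]
is strictly plurisubharmonic near the compact set $\hat\Gamma$.

This function equals $-\infty$ on $\Gamma$, and it is finite at some point of $H$. Hence its maximum over $\hat\Gamma$ is attained at a point of the analytic curve $H$. This is impossible for a strictly plurisubharmonic function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The space of entire vector fields, with the topology of uniform convergence on compact sets, is a separable Fr\'echet space. Fix the least $g$ with $2g>m+1$.

Suppose that a leaf $L$ of $X=X_{t_0}+Y_0$ has at least $g$ handles. Then $L$ contains a compact subsurface of genus $g$ with connected boundary. Its spine is a bouquet $\Gamma$ of $2g$ piecewise smooth simple loops $c_1,\dots,c_{2g}$, which meet only at their base point $p$. The complement $L\setminus\Gamma$ is connected. By Lemma~\ref{lem:convex}, polynomials are dense in $C(\Gamma)$.

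Take a cross-section $S$ at $p$ with a coordinate $z$. Let $h_i(z,t,Y)$ be the holonomy of $X_t+Y$ along $c_i$. It is defined for $(z,t,Y)$ near $(p,t_0,Y_0)$.

\paragraph{The holonomy maps vary independently.}
Perturb $X$ in the direction of a field $Z$. In terms of the complex time $\tau$ of $X$, the equation in variations \eqref{eq:var} reads
\[
\frac{d\sigma}{d\tau}-(\operatorname{div}X)\,\sigma=\det(X,Z).
\]
By variation of constants,
\[
\partial_Zh_i(p,t_0,Y_0)=\int_{c_i}\kappa_i\det(X,Z)\,d\tau ,
\]
where $\kappa_i$ is a non-vanishing continuous function along the path $c_i$, independent of $Z$.

For each $k$, there is a continuous field on $\Gamma$, supported on a short arc of $c_k$, for which the $k$-th integral is $1$ and the others are $0$. Approximate these fields by polynomial fields $Z_1,\dots,Z_{2g}$. Then the matrix $(\partial_{Z_k}h_i)$ is invertible at $(p,t_0,Y_0)$.

\paragraph{A nowhere dense set.}
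Choose a compact neighborhood $\mathcal K$ of $(p,t_0)$ in $S\times T$ and an open neighborhood $\mathcal V$ of $Y_0$ such that this matrix is defined and invertible near $\mathcal K\times\mathcal V$. Let $\mathcal N$ be the set of $Y\in\mathcal V$ for which the system
\[
h_i(z,t,Y)=z,\qquad i=1,\dots,2g,
\]
has a solution $(z,t)\in\mathcal K$. This set is closed in $\mathcal V$.

Take $Y\in\mathcal V$, and replace it in the system by $Y+\sum\eps_kZ_k$, with small $\eps\in\C^{2g}$. The solutions $(z,t,\eps)$ with $(z,t)\in\mathcal K$ lie on a complex manifold of dimension $m+1<2g$. Its projection to the $\eps$-space has measure zero. Hence $\mathcal N$ has no interior points, and it is nowhere dense.

\paragraph{Countably many such sets suffice.}
Regard $\Gamma$ as a continuous map of a fixed abstract bouquet to $\C^2$. Then the triples $(t_0,Y_0,\Gamma)$ considered above form a separable metrizable space. Let $(t,Y,\Gamma')$ be such a triple close to $(t_0,Y_0,\Gamma)$. The loops of $\Gamma'$ pass through the same chains of flow boxes as the loops of $\Gamma$. So the plaque through the base point of $\Gamma'$ meets $S$ at a common fixed point of the maps $h_i(\cdot,t,Y)$, and $Y\in\mathcal N$.

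By the Lindel\"of property, countably many such neighborhoods cover the space of triples. Therefore the fields $Y$ for which some $X_t+Y$ has a leaf with at least $g$ handles lie in a countable union of nowhere dense sets.
\end{proof}

\end{document}
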